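\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\lip}{Lip}

\begin{document}

\title[Time regularity for time-fractional HJ equations]{Optimal time regularity for Hamilton-Jacobi equations with Caputo's time-fractional derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viscosity solutions of a Hamilton-Jacobi equation with Caputo's derivative of order $\alpha<1$ are shown to be regularized instantly in time.
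For an autonomous Hamiltonian and any continuous initial datum, $t|\partial_tu|$ is at most $\alpha/(1-\alpha)$ times the temporal oscillation of $u$.
The constant is optimal up to an absolute factor, and $u$ need not be differentiable in time.
For time-dependent Hamiltonians the optimal modulus of continuity in time is determined, which sharpens the H\"older estimate of Giga and Namba for transport equations under the same hypotheses.
For coercive Hamiltonians, well-posedness and Lipschitz regularization in space follow with no structure condition in the space variable.
Convergence at large times is proved for all convex coercive autonomous Hamiltonians and is shown to fail without convexity.
\end{abstract}

\maketitle

\section{Introduction}
Fix $\alpha\in(0,1)$ and $T>0$, and put $\T^d:=\R^d/\mathbb{Z}^d$.
This paper is concerned with the regularity of viscosity solutions of
\begin{equation}\label{e:fhj}
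\partial_t^\alpha u+H(t,x,u,Du)=0\quad\text{in }Q_T:=(0,T]\times\T^d
\end{equation}
with
\begin{equation}\label{e:init}
u(0,\cdot)=u_0\in C(\T^d).
\end{equation}
Here $Du$ is the gradient in $x$, and Caputo's derivative of a smooth function is
\begin{equation}\label{e:caputo}
(\partial_t^\alpha f)(t):=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{f'(s)}{(t-s)^\alpha}\,ds.
\end{equation}
Giga and Namba \cite{gn} proved that the problem is well-posed under the following conditions.
\begin{itemize}
\item[(A1)] $H$ is continuous on $\overline{Q_T}\times\R\times\R^d$.
\item[(A2)] $|H(t,x,r,p)-H(t,y,r,p)|\le\omega(|x-y|(1+|p|))$ for some $\omega$ with $\omega(0+)=0$.
\item[(A3)] $H$ is nondecreasing in $r$.
\end{itemize}
Their main example is the transport equation
\begin{equation}\label{e:transport}
\partial_t^\alpha u+b(t,x)\cdot Du=0.
\end{equation}
If $b$ is continuous and $b,u_0$ are Lipschitz in $x$, then \cite[Theorem 1.1]{gn} gives
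\begin{equation}\label{e:old}
|u(t,x)-u(s,y)|\le C(|t-s|^\alpha+|x-y|).
\end{equation}

Our goal is to find the exact regularity in time.
The exponent in \eqref{e:old} is forced at $t=0$, but not at later times.
The basic result (Theorem \ref{t:main}) is that, if $H$ does not depend on $t$, every solution satisfies
\begin{equation}\label{e:smoothing}
|u(t,x)-u(s,x)|\le\frac{\alpha}{1-\alpha}\,\Theta(t)\log\frac ts\qquad(0<s<t),
\end{equation}
where
$$
\Theta(t):=\max\{|u(t',x)-u(s',x)| \mid s',t'\in[0,t],\ x\in\T^d\}.
$$
No convexity, coercivity or homogeneity of $H$ is required, and $u_0$ is only continuous.
The solutions $u_0(x-t)$ of $\partial_tu+\partial_xu=0$ show that nothing of this kind holds for $\alpha=1$.

To describe the effect of time dependence, call $\sigma:[0,\infty)\to[0,\infty)$ a \emph{modulus} if it is bounded, continuous, nondecreasing and $\sigma(0)=0$.
It is a \emph{Dini modulus} if $\int_0^1\sigma(a)\,da/a<\infty$.
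Set
\begin{equation}\label{e:sharp}
\sigma^\sharp(h):=\int_0^\infty\min\{h,a\}\,\sigma(a)\,a^{\alpha-2}\,da.
\end{equation}
Expressions of this type are classical in estimates of fractional integrals; see \cite[\S13]{skm}.
One has $\sigma^\sharp(h)=o(h^\alpha)$ as $h\to0$.
For $\sigma(a)=\min\{a,1\}^\beta$, the order of $\sigma^\sharp(h)$ is $h^{\alpha+\beta}$, $h\log(1/h)$ or $h$ according as $\alpha+\beta<1$, $=1$ or $>1$.
If $H$ has modulus $\sigma$ in $t$, then \eqref{e:smoothing} holds with the additional term $C_\alpha\sigma^\sharp(t-s)$.

These estimates are optimal in three respects (Section \ref{s:opt}).
The term $\sigma^\sharp$ is attained for every concave $\sigma$.
The constant in \eqref{e:smoothing} is best possible up to the factor $\pi e$, and is asymptotically exact as $\alpha\to0$.
Finally, a solution of $\partial_t^\alpha u+u_x^2=0$ with a smooth initial datum can have a corner in time, so Lipschitz continuity is the limit for nonlinear equations.

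We draw three consequences.
First, if $\sigma$ is a Dini modulus, the fractional derivative of $u$ exists at every point of $Q_T$ and is continuous.
If $\sigma(a)=O(a^\beta)$ with $\beta>1-\alpha$ and $u_0$ is Lipschitz, then $u$ is absolutely continuous in time, a question left open in the introduction of \cite{gn}.
Second, for coercive $H$ with Dini dependence on $t$, condition (A2) can be dropped, and continuous data become Lipschitz in space at once (Theorem \ref{t:coercive}).
Third, for coercive $H=H(x,p)$ the normalized solution converges as $t\to\infty$ exactly when the vanishing discount approximation converges (Theorem \ref{t:large}).
By \cite{dfiz} this is always the case if $H$ is convex in $p$, and by \cite{z} it can fail otherwise.

Let us compare with earlier work.
The theory of \cite{gn} was extended to second order and nonlocal operators by Namba \cite{n} and by Topp and Yangari \cite{ty}, and was applied to homogenization by Mitake and Sato \cite{ms}.
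The closest paper to this one is that of Ley, Topp and Yangari \cite{lty}.
For Lipschitz data and autonomous coercive $H$ satisfying structure conditions, they obtain $\alpha$-H\"older continuity in time and, if $H$ grows at least linearly, every H\"older exponent below one in space.
They prove convergence at large times for Hamiltonians of Namah-Roquejoffre type under geometric assumptions linking the Aubry set with the minimum points of $u_0$, and leave the general case open.

Time regularity has also been studied for Volterra equations with an accretive operator $A$ by Gripenberg \cite{gr} and by Gripenberg, Cl\'ement and Londen \cite{gcl}; the latter prove continuity of $Au(t)$ for $t>0$.
For a time-fractional obstacle problem, del Teso, Quir\'os and Rossi \cite{tqr} bound increments by powers of $|t^\alpha-s^\alpha|$ that depend on the smoothness of the data.
They use this to show that Caputo's derivative exists pointwise and decays.
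Thus a bound by $|t^\alpha-s^\alpha|$ for autonomous equations with regular data is not claimed as new.
We have not found in the literature an estimate like \eqref{e:smoothing} for arbitrary data and nonlinearities.
The classical one of B\'enilan and Crandall \cite{bc} relies on homogeneity.

The proof doubles the time variable with a concave test function.
This is the method of Ishii and Lions \cite{il}, in the nonlocal form of \cite{bci}, which was applied to the time variable in \cite{lty}.
We compare the two memory kernels by cancelling their common mass, as in the basic coupling of jump processes and in the estimates for averaged iterations in \cite{brc}.
The new point is to use test functions built from $\min\{\log(t/s),a\}$.
The comparison then reduces to the fact that Caputo's derivative of $\max\{0,\log t\}$ increases as long as $0<\log t<(1-\alpha)/\alpha$.

For \eqref{e:transport} our results read as follows.
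The hypotheses of part (i) are those of \cite[Theorem 1.1]{gn}, because a modulus $\sigma$ always exists.

\begin{theorem}\label{t:transport}
Let $b:\overline{Q_T}\to\R^d$ be continuous and Lipschitz in $x$ uniformly in $t$, and let $u_0$ be Lipschitz.
Let $\sigma$ be a modulus with $|b(t,x)-b(s,x)|\le\sigma(|t-s|)$.
Then the unique solution $u$ of \eqref{e:transport}, \eqref{e:init} has the following properties.
\begin{itemize}
\item[(i)] For all $t,s\in[0,T]$ and $x,y\in\R^d$,
$$
|u(t,x)-u(s,y)|\le C\bigl(|t^\alpha-s^\alpha|+\sigma^\sharp(|t-s|)+|x-y|\bigr).
$$
\item[(ii)] If $\sigma(a)=O(a^\beta)$ with $\beta\in(0,1]$, then for $0<\tau\le t-h<t+h\le T$,
$$
|u(t+h,x)-2u(t,x)+u(t-h,x)|\le C_\tau h^{\alpha+\beta}.
$$
\end{itemize}
Neither the term $\sigma^\sharp$, for any concave $\sigma\not\equiv0$, nor the exponent $\alpha+\beta$ can be improved.
\end{theorem}

So in the linear case the gain of $\alpha$ derivatives continues past Lipschitz continuity.
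Part (ii) is proved by freezing the coefficient and localizing in frequency; see \cite{cgl} for related Schauder estimates for linear autonomous equations.
We do not treat $\beta>1$, and we do not determine the exact best constant in \eqref{e:smoothing}.

The paper proceeds as follows.
Section \ref{s:def} recalls what is needed from \cite{gn}, and Section \ref{s:main} contains the basic estimate.
In Section \ref{s:reg} we study the fractional derivative of a solution and prove the estimates of Theorem \ref{t:transport}.
Coercive Hamiltonians are treated in Section \ref{s:coercive} and their large time behavior in Section \ref{s:large}.
The examples showing optimality are in Section \ref{s:opt}.

\section{Definition and known properties of solutions}\label{s:def}
Functions on $\T^d$ are identified with periodic functions on $\R^d$, and $\|\cdot\|$ is the supremum norm.
For $t>0$ let $\nu_t$ be the measure on $[0,t)$ with density $\alpha(t-r)^{-1-\alpha}$ and with an atom of mass $t^{-\alpha}$ at $r=0$.
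Define
$$
K_0[f](t):=\frac1{\Gamma(1-\alpha)}\int_{[0,t)}(f(t)-f(r))\,d\nu_t(r),\qquad K_0[u](t,x):=K_0[u(\cdot,x)](t).
$$
Since $\nu_t([0,q])=(t-q)^{-\alpha}$, Fubini's theorem shows that $K_0[f](t)$ equals \eqref{e:caputo} if $f$ is absolutely continuous on $[0,t]$ and Lipschitz near $t$.

We use \cite[Definition 2.5]{gn} in the following equivalent form; see \cite[Proposition 2.7, Lemma 2.9]{gn}.

\begin{definition}[Viscosity solutions]
An upper (resp.\ lower) semicontinuous $u:\overline{Q_T}\to\R$ is a \emph{subsolution} (resp.\ \emph{supersolution}) of \eqref{e:fhj} if the following holds.
Suppose that $\phi$ is $C^1$ near $(t,x)\in Q_T$ and that $u-\phi$ has a maximum (resp.\ minimum) at $(t,x)$ over $(t-\eta,t]\times B_\eta(x)$ for some $\eta>0$.
Then the integral defining $K_0[u](t,x)$ converges absolutely and
$$
K_0[u](t,x)+H(t,x,u(t,x),D\phi(t,x))\le0\quad(\text{resp. }\ge0).
$$
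A \emph{solution} is a continuous function with both properties.
\end{definition}

A solution remains a solution on any shorter time interval.
Under (A3), subtracting a positive constant preserves subsolutions and adding one preserves supersolutions.

\begin{proposition}[Giga and Namba]\label{p:gn}
Assume (A1)-(A3).
\begin{itemize}
\item[(i)] A subsolution lies below a supersolution if it does so at $t=0$.
Problem \eqref{e:fhj}-\eqref{e:init} has exactly one solution $u$.
\item[(ii)] Uniform limits of solutions are solutions, also when the Hamiltonians vary, satisfy (A1)-(A3) and converge locally uniformly.
\item[(iii)] If $u_0$ is Lipschitz, then $|u(t,x)-u_0(x)|\le Mt^\alpha$, where $\Gamma(1+\alpha)M$ is the maximum of $|H|$ over $|r|\le\|u_0\|$, $|p|\le\lip u_0$.
If also $\omega$ in (A2) is linear, then $u$ is Lipschitz in $x$ uniformly in $t$.
\end{itemize}
Under (A1) alone, a continuous function which is a supremum of subsolutions (resp.\ an infimum of supersolutions) is a subsolution (resp.\ supersolution).
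\end{proposition}

These facts are contained in Theorems 3.1, 4.2, 5.1, Corollary 4.3 and Lemmas 4.1, 6.1, 6.2 of \cite{gn}, in the numbering of the arXiv version.
The first bound in (iii) is the comparison with $u_0\pm Mt^\alpha$.

The function $\sigma^\sharp$ is concave and nondecreasing, and $\sigma^\sharp(0)=0$.
By Fubini's theorem,
\begin{equation}\label{e:dini}
\int_0^1\sigma^\sharp(h)h^{-1-\alpha}\,dh<\infty\quad\text{for every Dini modulus }\sigma.
\end{equation}

\section{Regularizing effect in time}\label{s:main}
Throughout this section we assume (A1) and (A3), we let $u$ be a solution of \eqref{e:fhj}, and we suppose that one of the following holds:
\begin{itemize}
\item[(a)] (A2) is satisfied, in which case we put $L:=\infty$;
\item[(b)] $u(t,\cdot)$ is $L$-Lipschitz for all $t\in[0,T]$, with $L<\infty$.
\end{itemize}

\begin{theorem}[Regularizing effect]\label{t:main}
Let $\sigma$ be a modulus such that
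$$
|H(t,x,r,p)-H(s,x,r,p)|\le\sigma(|t-s|)\quad\text{whenever }|r|\le\|u\|,\ |p|\le L.
$$
Then, for $0<s<t\le T$ and $x\in\T^d$,
$$
|u(t,x)-u(s,x)|\le\frac\alpha{1-\alpha}\,\Theta(t)\log\frac ts+C_\alpha\,\sigma^\sharp(t-s),
$$
where $C_\alpha$ depends only on $\alpha$.
\end{theorem}

We prepare a lemma on functions of one variable, and then prove a scale-invariant version of the theorem.
From now on
$$
\rho:=\frac{1-\alpha}{\alpha}.
$$

\begin{lemma}[Comparison of memories]\label{l:key}
Let $\mu$ be a Borel measure on $(0,\rho]$ with $\int a\,d\mu(a)<\infty$, and put $F(\delta):=\int\min\{\delta,a\}\,d\mu(a)$ for $\delta\in[0,\infty]$.
Let $f,g\in C([0,T])$.
Suppose that
$$
(t',s')\mapsto f(t')-g(s')-F(\log(t'/s'))
$$
attains its maximum over $\{0<s'\le t'\le T\}$ at a point $(t,s)$ with $s<t$, and that $K_0[f](t)$ and $K_0[g](s)$ converge absolutely.
Then, with $\delta:=\log(t/s)$,
\begin{equation}\label{e:key}
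\Gamma(1-\alpha)\,t^\alpha\bigl(K_0[f](t)-K_0[g](s)\bigr)\ge\delta\int_{\{a>\delta\}}a^{-\alpha}\Bigl(1-\frac{a-\delta/2}{\rho}\Bigr)d\mu(a).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\nu_s-\nu_t$ is nonnegative on $[0,s)$, and
\begin{equation}\label{e:split}
\begin{aligned}
\Gamma(1-\alpha)\bigl(K_0[f](t)-K_0[g](s)\bigr)
&=\int_{[s,t)}(f(t)-f(r))\,d\nu_t\\
&\quad+\int_{[0,s)}(f(t)-f(r)-g(s)+g(r))\,d\nu_t\\
&\quad-\int_{[0,s)}(g(s)-g(r))\,d(\nu_s-\nu_t).
\end{aligned}
\end{equation}
Comparing the value at $(t,s)$ with those at $(r,s)$, $(r,r)$ and $(t,r)$, we get
\begin{equation}\label{e:three}
\begin{aligned}
f(t)-f(r)&\ge F(\delta)-F(\log(r/s))&&(s\le r<t),\\
f(t)-f(r)-g(s)+g(r)&\ge F(\delta)&&(0\le r<s),\\
g(s)-g(r)&\le F(\log(t/r))-F(\delta)&&(0\le r<s).
\end{aligned}
\end{equation}
The case $r=0$ follows by continuity.
Let $I[F]$ be the number obtained by inserting the right-hand sides of \eqref{e:three} into \eqref{e:split}.
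It is a lower bound for \eqref{e:split}.
Its three integrands are nonnegative, and they are integrable because $F$ is bounded and is Lipschitz near $\delta$.
Hence $I[F]=\int I[F_a]\,d\mu(a)$, where $F_a:=\min\{\cdot,a\}$.

If $a\le\delta$, the third integrand for $F_a$ vanishes, so $I[F_a]\ge0$.

Let $a>\delta$ and put $\ell(r):=\max\{0,a+\log(r/t)\}$.
For $F=F_a$ and $f=g=\ell$, all three relations in \eqref{e:three} are equalities.
Therefore
$$
I[F_a]=\Gamma(1-\alpha)\bigl(K_0[\ell](t)-K_0[\ell](s)\bigr).
$$
Write $N(z):=(1-e^{-z})^{-\alpha}$.
For $t'=te^{\xi-a}$ with $0<\xi\le a$, the substitution $q=t'e^{-z}$ gives
$$
\Gamma(1-\alpha)K_0[\ell](t')=\int_{te^{-a}}^{t'}\frac{dq}{q(t'-q)^\alpha}=t^{-\alpha}G(\xi),\qquad G(\xi):=e^{\alpha(a-\xi)}\int_0^\xi N(z)\,dz.
$$
By the concavity of $1-e^{-z}$ we have $N(z)\le(\xi/z)^\alpha N(\xi)$ for $z\le\xi$.
Thus $\alpha\int_0^\xi N\le(\xi/\rho)N(\xi)$.
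Since $\xi\le a\le\rho$ and $N(\xi)\ge a^{-\alpha}$, it follows that
$$
G'(\xi)=e^{\alpha(a-\xi)}\Bigl(N(\xi)-\alpha\int_0^\xi N\Bigr)\ge a^{-\alpha}\Bigl(1-\frac\xi\rho\Bigr).
$$
Finally, $t^\alpha I[F_a]=G(a)-G(a-\delta)$, and integration over $(a-\delta,a)$ yields \eqref{e:key}.
\end{proof}

\begin{proposition}[Scale-invariant estimate]\label{p:scale}
Let $\varsigma$ be a modulus such that
$$
t^\alpha|H(t,x,r,p)-H(s,x,r,p)|\le\varsigma(\log(t/s))
$$
whenever $0<s<t\le T$, $\log(t/s)<\rho$, $|r|\le\|u\|$ and $|p|\le L$.
Then, for all $0<s<t\le T$ and with $\delta=\log(t/s)$,
\begin{equation}\label{e:scale}
|u(t,x)-u(s,x)|\le\Theta(T)\frac\delta\rho+32\,\Gamma(1-\alpha)\,\varsigma^\sharp(\delta).
\end{equation}
\end{proposition}

\begin{proof}
The function $-u$ solves the equation with Hamiltonian $-H(t,x,-r,-p)$, which satisfies the same assumptions.
So it is enough to bound $u(t,x)-u(s,x)$ from above.

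\textbf{Step 1: The test function.}
Fix $\Theta'>\Theta(T)$ and write $\gamma:=\Gamma(1-\alpha)$.
Let $\mu$ have density $4\gamma\varsigma(a)a^{\alpha-2}$ on $(0,\rho/2)$ and an atom of mass $\Theta'/\rho+32\gamma\varsigma(\rho)\rho^{\alpha-1}$ at $\rho$.
The corresponding $F$ is $C^1$ on $(0,\rho)$, and $F\ge\Theta'$ on $[\rho,\infty)$.
Since $\int_\rho^\infty a^{\alpha-2}da\ge\rho^{\alpha-1}$, we also have $F(\delta)\le\Theta'\delta/\rho+32\gamma\varsigma^\sharp(\delta)$.

We claim that for $0<\delta<\rho$ the right-hand side of \eqref{e:key} is at least
\begin{equation}\label{e:gain}
\gamma\,\varsigma(\delta)+\tfrac12\Theta'\rho^{-2-\alpha}\delta^2.
\end{equation}
A unit mass at $\rho$ contributes $\frac12\rho^{-1-\alpha}\delta^2$, which accounts for the second term.
If $\delta>\rho/4$, the rest of the atom contributes at least $\gamma\varsigma(\rho)\ge\gamma\varsigma(\delta)$.
If $\delta\le\rho/4$, the density contributes at least $2\gamma\varsigma(\delta)\delta\int_\delta^{2\delta}a^{-2}da=\gamma\varsigma(\delta)$.
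This proves the claim.

\textbf{Step 2: Doubling variables.}
As $\Theta'>\Theta(T)$ is arbitrary, it remains to show that $u(t,x)-u(s,x)\le F(\log(t/s))$.
Suppose that the left side exceeds the right side by $m>0$ at some point.
For $0<s\le t\le T$ and $x,y\in\R^d$ consider
$$
\Phi_\ep(t,s,x,y):=u(t,x)-u(s,y)-\frac{|x-y|^2}{2\ep}-F(\log(t/s)).
$$
On the nonempty set $\{\Phi_\ep\ge m\}$ we have $|x-y|^2\le4\ep\|u\|$.
By the uniform continuity of $u$ there is $\eta>0$ such that, for all small $\ep$,
$$
t-s\ge\eta\quad\text{and}\quad u(t,x)-u(s,y)\le\Theta'\quad\text{on this set.}
$$
Hence $\delta=\log(t/s)\in[\eta/T,\rho)$ and $s\ge\eta e^{-\rho}$ there.
The set is thus compact up to integer translations, and $\Phi_\ep$ attains its maximum $m_\ep$ at some $(t,s,x,y)$ in it.
The numbers $m_\ep\ge m$ decrease as $\ep\searrow0$, so $|x-y|^2/(4\ep)\le m_{2\ep}-m_\ep\to0$.

Put $p:=(x-y)/\ep$ and $r:=u(s,y)<u(t,x)$.
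The subsolution property at $(t,x)$ and the supersolution property at $(s,y)$ show that $K_0[u]$ converges absolutely at both points.
Together with (A3) they give
$$
t^\alpha\bigl(K_0[u](t,x)-K_0[u](s,y)\bigr)\le t^\alpha\bigl(H(s,y,r,p)-H(t,x,r,p)\bigr)\le\varsigma(\delta)+o(1)
$$
as $\ep\to0$.
In case (a) the last step uses (A2).
In case (b) it uses (A1) and $|p|\le L$, which holds because $p$ is a supergradient of $u(t,\cdot)$.

On the other hand, Lemma \ref{l:key} applies to $f=u(\cdot,x)$ and $g=u(\cdot,y)$.
By \eqref{e:gain} the left-hand side is at least $\varsigma(\delta)+\Theta'\rho^{-2-\alpha}\eta^2/(2\gamma T^2)$.
This is impossible for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\delta=\log(t/s)$.
If $\delta\ge\rho$, the first term on the right is at least $\Theta(t)$, and there is nothing to prove.
Otherwise apply Proposition \ref{p:scale} on $[0,t]$ with $\varsigma(a):=t^\alpha\sigma(ta)$.
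This is allowed because $t'-s'\le t\log(t'/s')$ for $s'<t'\le t$.
A change of variable gives $\varsigma^\sharp(\delta)=\sigma^\sharp(t\delta)$.
Since $t-s=t(1-e^{-\delta})$, we have $t\delta\le\rho(1-e^{-\rho})^{-1}(t-s)$, and the concavity of $\sigma^\sharp$ finishes the proof.
\end{proof}

\begin{remark}[Accretive operators]
Let $A$ be an accretive operator in a Banach space $X$, and let $u\in C([0,T];X)$.
Suppose that $K_0[u](t)$ converges absolutely and $-K_0[u](t)\in Au(t)$ for every $t>0$.
Then
$$
\|u(t)-u(s)\|_X\le\frac\alpha{1-\alpha}\operatorname{diam}u([0,T])\,\log\frac ts\qquad(0<s<t\le T).
$$
Indeed, take $F(\delta)=\Theta'\min\{\delta/\rho,1\}$ with $\Theta'$ larger than the diameter.
A positive supremum of $\|u(t)-u(s)\|_X-F(\log(t/s))$ would be attained at a point with $0<\log(t/s)<\rho$.
Accretivity provides a unit functional $x^*$ norming $u(t)-u(s)$ with $x^*(K_0[u](t)-K_0[u](s))\le0$.
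This contradicts Lemma \ref{l:key} for $f=g=x^*\circ u$.
\end{remark}

\section{Regularity results}\label{s:reg}

\subsection{The fractional derivative of a solution}
Put $\lambda(t):=t^{-\alpha}/\Gamma(1-\alpha)$.
The substitution $r=\theta t$ gives
\begin{equation}\label{e:R}
\begin{aligned}
K_0[u](t,x)&=\lambda(t)\bigl(u(t,x)-u(0,x)+\cR(t,x)\bigr),\\
\cR(t,x)&:=\alpha\int_0^1\frac{u(t,x)-u(\theta t,x)}{(1-\theta)^{1+\alpha}}\,d\theta.
\end{aligned}
\end{equation}

\begin{proposition}[Pointwise fractional derivative]\label{p:pointwise}
Assume (A1), and let $u$ be a solution of \eqref{e:fhj} which satisfies \eqref{e:scale} for some Dini modulus $\varsigma$.
Then $K_0[u]$ converges absolutely at each point of $Q_T$, is continuous there, and satisfies $|K_0[u]|\le Ct^{-\alpha}$.
Moreover, for each $t\in(0,T]$, the function $u(t,\cdot)$ is a viscosity solution of the stationary equation
\begin{equation}\label{e:stationary}
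K_0[u](t,x)+H(t,x,u,Du)=0\quad\text{in }\T^d.
\end{equation}
In particular, this holds in the situation of Theorem \ref{t:main} if $\sigma$ is a Dini modulus.
\end{proposition}

\begin{proof}
Use \eqref{e:scale} and \eqref{e:dini} for $\theta$ near $1$, and the boundedness of $u$ elsewhere.
Then the integrand of $\cR$ is dominated by an integrable function of $\theta$ alone.
This gives the first assertions.

If $u(t,\cdot)-\psi$ has a strict local maximum at $x$, then $u(t',x')-\psi(x')-|t'-t|^2/\ep$ has local maximum points in $Q_T$ which tend to $(t,x)$ as $\ep\to0$.
By the continuity of $K_0[u]$ we can pass to the limit in the subsolution inequality at these points.
Minima are treated in the same way.
For the last assertion take $\varsigma(a)=T^\alpha\sigma(Ta)$ in Proposition \ref{p:scale}.
\end{proof}

\begin{corollary}[Lipschitz data]\label{c:lip}
In the situation of Theorem \ref{t:main}, assume (A2) and let $u_0$ be Lipschitz.
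Then
$$
|u(t,x)-u(s,x)|\le C\bigl(|t^\alpha-s^\alpha|+\sigma^\sharp(|t-s|)\bigr)\quad\text{for }s,t\in[0,T].
$$
If $\int_0^1\sigma(a)a^{\alpha-2}da<\infty$, then $u(\cdot,x)$ is absolutely continuous on $[0,T]$, $|\partial_tu|\le Ct^{\alpha-1}$ almost everywhere, and $K_0[u]$ is given by \eqref{e:caputo} at every point of $Q_T$.
\end{corollary}

\begin{proof}
By Proposition \ref{p:gn} (iii), $\Theta(t)\le2Mt^\alpha$.
For $t/2\le s<t$ we use Theorem \ref{t:main} and $t^\alpha\log(t/s)\le2t^{\alpha-1}(t-s)\le(2/\alpha)(t^\alpha-s^\alpha)$.
For $s<t/2$ we use $\Theta(t)\le C(t^\alpha-s^\alpha)$.
The integral condition implies $\sigma^\sharp(h)\le Ch$, which gives the remaining assertions.
\end{proof}

\subsection{Transport equations}

\begin{proof}[Proof of Theorem \ref{t:transport} (i), (ii)]
By Proposition \ref{p:gn} (iii), $u$ is $L$-Lipschitz in $x$ for some $L$.
Thus (i) is Corollary \ref{c:lip} with the modulus $L\sigma$.
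We turn to (ii).

\textbf{Step 1: Freezing the coefficient.}
Extend $b$ by $b(T,x)$ for $t>T$ and solve the problem up to time $T+2$.
Let $\chi$ be smooth, equal to $1$ on $(-\infty,T+1]$ and to $0$ on $[T+2,\infty)$.
For $t\in\R$ put $v(t,x):=\chi(t)u(t_+,x)$, where $t_+=\max\{t,0\}$, and
$$
\mathcal Dv(t,x):=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{v(t,x)-v(t-a,x)}{a^{1+\alpha}}\,da.
$$
We have $\sigma^\sharp(a)\le Ca^{\alpha'}$ for some $\alpha'>\alpha$ and $a\le1$.
Also $\int_0^\infty(t^\alpha-(t-a)_+^\alpha)a^{-1-\alpha}da$ is finite and independent of $t>0$.
So, by (i), the integral defining $\mathcal Dv$ converges absolutely, with a bound independent of $(t,x)$.

For $0<t\le T+1$ we have $\mathcal Dv=K_0[u]$, and \eqref{e:stationary} gives $\mathcal Dv+b\cdot Dv=0$ for almost every $x$.
For all other $t$, both $\mathcal Dv$ and $Dv$ are bounded.
Hence, for $t_0\in[\tau,T]$, all $t\in\R$ and almost every $x$,
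$$
|\mathcal Dv(t,x)+b(t_0,x)\cdot Dv(t,x)|\le C_\tau|t-t_0|^\beta.
$$
Let $v^\ep$ be the mollification of $v$ in $x$ at scale $\ep$.
Since $b$ and $v$ are Lipschitz in $x$, we get at every point
\begin{equation}\label{e:frozen}
|\mathcal Dv^\ep(t,x)+b(t_0,x)\cdot Dv^\ep(t,x)|\le C_\tau(|t-t_0|^\beta+\ep).
\end{equation}

\textbf{Step 2: One frequency block.}
Let $\psi$ be a Schwartz function on $\R$ whose Fourier transform $\hat\psi$ is supported in $\{1/2\le|\xi|\le2\}$.
For $n\ge1$ and $z\ge0$ define $\psi_{n,z}$ by
$$
\hat\psi_{n,z}(\xi)=\hat\psi(\xi/n)\,e^{-z(i\xi)^\alpha}.
$$
The symbol of $\mathcal D$ is $(i\xi)^\alpha$, so $\partial_z\psi_{n,z}=-\mathcal D\psi_{n,z}$.
Because $\operatorname{Re}(i\xi)^\alpha=|\xi|^\alpha\cos(\pi\alpha/2)$, every Schwartz seminorm of $\psi_{1,z}$ is $O(e^{-cz})$ for some $c>0$.
By scaling,
$$
\int_\R|\psi_{n,z}(t)|\,(|t|^\beta+\ep)\,dt\le C(n^{-\beta}+\ep)e^{-cn^\alpha z}.
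$$
Let $X'(z)=-b(t_0,X(z))$ with $X(0)=x$, and put $P(z):=(\psi_{n,z}*v^\ep)(t_0,X(z))$, where the convolution is in time.
By Fubini's theorem $(\mathcal D\psi_{n,z})*v^\ep=\psi_{n,z}*\mathcal Dv^\ep$.
Therefore
$$
P'(z)=-\bigl(\psi_{n,z}*(\mathcal Dv^\ep+b(t_0,\cdot)\cdot Dv^\ep)\bigr)(t_0,X(z)).
$$
By \eqref{e:frozen}, $|P'(z)|\le C(n^{-\beta}+\ep)e^{-cn^\alpha z}$, and clearly $P(z)\to0$ as $z\to\infty$.
Integrating in $z$ and letting $\ep\to0$, we find
\begin{equation}\label{e:block}
|\psi_{n,0}*v|\le Cn^{-\alpha-\beta}\quad\text{on }[\tau,T]\times\T^d.
\end{equation}

\textbf{Step 3: Summation.}
Take $\hat\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\hat\psi(\xi)=\hat\zeta(\xi)-\hat\zeta(2\xi)$.
As $v$ is bounded and uniformly continuous, $v=\zeta*v+\sum_{j\ge1}v_j$ with $v_j:=\psi_{2^j,0}*v$.
Applying \eqref{e:block} to $\psi$ and $\psi''$ gives $|v_j|+4^{-j}|\partial_t^2v_j|\le C2^{-j(\alpha+\beta)}$ on $[\tau,T]\times\T^d$.
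So the second difference in (ii) is at most
$$
Ch^2+C\sum_{j\ge1}\min\{1,4^jh^2\}\,2^{-j(\alpha+\beta)}\le Ch^{\alpha+\beta},
$$
because $0<\alpha+\beta<2$.
\end{proof}

\section{Well-posedness for coercive Hamiltonians}\label{s:coercive}
In this section (A2) is replaced by the following two conditions, required for every $R>0$.
\begin{itemize}
\item[(B1)] $H(t,x,r,p)\to+\infty$ as $|p|\to\infty$, uniformly for $(t,x)\in\overline{Q_T}$ and $|r|\le R$.
\item[(B2)] There is a Dini modulus $\sigma$ such that, for all $t,s,x,p$ and $|r|\le R$,
$$
|H(t,x,r,p)-H(s,x,r,p)|\le\sigma(|t-s|)\bigl(1+|H(t,x,r,p)|\bigr).
$$
\end{itemize}
An example is $a(t,x)|p|^m-f(t,x)$ with $m>0$, where $a>0$ and $f$ are continuous and have a Dini modulus in $t$.

\begin{theorem}[Comparison, existence and regularization]\label{t:coercive}
Assume (A1), (A3), (B1) and (B2).
Then a subsolution lies below a supersolution if it does so at $t=0$, and \eqref{e:fhj}-\eqref{e:init} has exactly one solution $u$ for each $u_0\in C(\T^d)$.
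This solution satisfies the conclusions of Proposition \ref{p:pointwise}, and for each $t_0>0$ it is Lipschitz in $x$ uniformly for $t\in[t_0,T]$.
If $H$ is independent of $t$, then \eqref{e:smoothing} holds and $u$ is locally Lipschitz in $Q_T$.
\end{theorem}

\begin{proof}
\textbf{Step 1: A truncated problem.}
Let $u_0$ be Lipschitz with $\|u_0\|\le R_0$.
Put $A:=\max|H(t,x,0,0)|$ and $R:=R_0+AT^\alpha/\Gamma(1+\alpha)$, and let $r_R$ be the projection of $r$ onto $[-R,R]$.
For $\Lambda>0$ and $\tau\in(0,1]$ define
$$
k(t):=\Lambda(t+\tau)^{-\alpha},\qquad\tilde H(t,x,r,p):=\min\{H(t,x,r_R,p),k(t)\}.
$$
We take $\Lambda$ so large that $\Lambda(T+1)^{-\alpha}$ exceeds $1$, $A$ and $-\inf_{|r|\le R}H$.
By (B1), $\tilde H=k(t)$ for large $|p|$.
So $\tilde H$ is uniformly continuous and satisfies (A1)-(A3).
Let $u$ be the solution for $\tilde H$ with initial datum $u_0$.
Comparison with $\pm(R_0+At^\alpha/\Gamma(1+\alpha))$ gives $\|u\|\le R$.
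Proposition \ref{p:gn} (iii) gives $\Theta(t)\le2Mt^\alpha$ with $M$ independent of $\Lambda$ and $\tau$.

Let $s<t$ and $\delta=\log(t/s)<\rho$, and suppress the variables $x,r,p$.
The numbers $\min\{H(t),k(t)\}$ and $\min\{H(s),k(t)\}$ coincide unless one of $H(t)$, $H(s)$ lies in $[-k(t),k(t)]$.
By (B2) they therefore differ by at most $2k(t)\sigma(t-s)$.
Also $0\le k(s)-k(t)\le k(t)(e^{\alpha\delta}-1)$.
Hence
$$
|\tilde H(t)-\tilde H(s)|\le k(t)\varsigma_0(\delta),\qquad\varsigma_0(a):=2\sigma(Ta)+e^{\alpha\min\{a,\rho\}}-1,
$$
and $\varsigma_0$ is a Dini modulus.
Since $t^\alpha k(t)$ is increasing, Proposition \ref{p:scale} applies on $[0,t]$ with $\varsigma=t^\alpha k(t)\varsigma_0$.

\textbf{Step 2: The truncation is not active.}
By \eqref{e:dini} we can fix $\theta_0\in(0,1)$ such that
$$
32\alpha\int_{\theta_0}^1\varsigma_0^\sharp(\log(1/\theta))(1-\theta)^{-1-\alpha}\,d\theta\le\frac12.
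$$
In \eqref{e:R}, estimate $|u(t,x)-u(\theta t,x)|$ by \eqref{e:scale} for $\theta>\theta_0$ and by $\Theta(t)$ otherwise.
This gives
$$
|K_0[u](t,x)|\le C_1\Theta(t)t^{-\alpha}+\tfrac12k(t),
$$
where $C_1$ depends only on $\alpha$, $\sigma$ and $T$.
Now require also $\Lambda>8C_1R$, and then choose $\tau$ with $4C_1M(2\tau)^\alpha<\Lambda$.
Using $\Theta(t)\le2R$ for $t\ge\tau$ and $\Theta(t)\le2Mt^\alpha$ for $t<\tau$, we obtain
$$
|K_0[u](t,x)|<k(t)\quad\text{in }Q_T.
$$
Wherever $u$ is tested from above we thus have $\tilde H\le-K_0[u]<k(t)$, that is, $\tilde H=H$.
So $u$ is a subsolution for $H$.
It is a supersolution because $H\ge\tilde H$ for $|r|\le R$.

By Proposition \ref{p:pointwise}, $u(t,\cdot)$ satisfies $H(t,x,u,Du)\le k(t)$ in the viscosity sense.
By (B1) it is Lipschitz, with a constant which depends only on $H$, $R$ and an upper bound for $k(t)$.
Since $k\le\Lambda\tau^{-\alpha}$, the function $u$ is Lipschitz in $x$ uniformly on $[0,T]$.
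Since $k(t)\le\Lambda t^{-\alpha}$, its Lipschitz constant on $[t_0,T]$ is bounded independently of $\lip u_0$, and \eqref{e:scale} holds with $\varsigma=\Lambda\varsigma_0$.
Note that $\Lambda$ depends on $u_0$ only through $R_0$.

\textbf{Step 3: Comparison.}
The proof of \cite[Theorem 3.1]{gn} uses (A2) only to show that
$$
H(t_\ep,x_\ep,r_\ep,p_\ep)-H(t_\ep,y_\ep,r_\ep,p_\ep)\to0,
$$
where $x_\ep-y_\ep\to0$, $r_\ep$ is bounded and $p_\ep=(x_\ep-y_\ep)/\ep$.
If one of the two functions compared is uniformly Lipschitz in $x$, then $p_\ep$ is bounded and (A1) suffices.

Now let $u^-$ be any subsolution and $u^+$ any supersolution with $u^-\le u^+$ at $t=0$.
By Hahn's insertion theorem a continuous function lies between their initial values.
Approximate it within $\ep$ by a Lipschitz function, and let $w$ be the solution from Step 2 with that initial datum.
Then $u^--\ep\le w\le u^++\ep$, and we let $\ep\to0$.

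\textbf{Step 4: Continuous data.}
Let $u^j$ be the solutions with Lipschitz data $u_0^j\to u_0$.
By Step 3 they converge uniformly to some $u$.
With $\ep_j:=\|u^j-u\|$ we have $u=\sup_j(u^j-\ep_j)=\inf_j(u^j+\ep_j)$, so $u$ is a solution by the last part of Proposition \ref{p:gn}.
The estimates of Step 2 which do not involve $\lip u_0^j$ pass to the limit, and then Proposition \ref{p:pointwise} applies to $u$.
If $H$ is independent of $t$, case (b) of Theorem \ref{t:main} gives \eqref{e:smoothing} for $u^j$, and hence for $u$.
\end{proof}

\section{Large time behavior}\label{s:large}
Let $H=H(x,p)$ be continuous and coercive, and let $u_0\in C(\T^d)$.
By Theorem \ref{t:coercive} the solution $u$ is defined for all $t\ge0$.
By \cite{lpv} there is a unique $c\in\R$ such that $H(x,Dw)=c$ has a viscosity solution $w$ on $\T^d$.
For $\lambda>0$ let $v_\lambda$ be the unique viscosity solution of
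\begin{equation}\label{e:discount}
\lambda(v_\lambda-u_0)+H(x,Dv_\lambda)=c\quad\text{in }\T^d.
\end{equation}
It is Lipschitz by coercivity.

\begin{theorem}[Large time and vanishing discount]\label{t:large}
The function $u(t,\cdot)+ct^\alpha/\Gamma(1+\alpha)$ converges uniformly as $t\to\infty$ if and only if $v_\lambda$ converges uniformly as $\lambda\to0$.
The limits are then equal and solve $H(x,Dv)=c$.
In particular:
\begin{itemize}
\item[(i)] if $H$ is convex in $p$, convergence holds for every $u_0\in C(\T^d)$;
\item[(ii)] there is a continuous coercive $H$ on $\T^1\times\R$ for which convergence fails with $u_0=0$, for every $\alpha\in(0,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Replacing $H$ by $H-c$ and $u$ by $u+ct^\alpha/\Gamma(1+\alpha)$, we may assume $c=0$.
Comparison with $w\pm C$ shows that $u$ is bounded.
Then \eqref{e:smoothing} gives
\begin{equation}\label{e:dominated}
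|u(t,x)-u(\theta t,x)|\le C\min\{1,\log(1/\theta)\}\quad\text{for all }t>0,\ \theta\in(0,1).
\end{equation}
By \eqref{e:R} and \eqref{e:stationary}, $u(t,\cdot)$ is a Lipschitz solution of
$$
\lambda(t)\bigl(u-u_0+\cR(t,x)\bigr)+H(x,Du)=0,
$$
where $\cR(t,\cdot)$ is continuous.
Apply the viscosity inequalities at a maximum point of $u(t,x)-v_{\lambda(t)}(y)-|x-y|^2/(2\ep)$.
The gradients stay bounded as $\ep\to0$.
In the limit we obtain a maximum point $x_t$ of $u(t,\cdot)-v_{\lambda(t)}$ such that
\begin{equation}\label{e:contact}
u(t,x_t)-v_{\lambda(t)}(x_t)\le-\cR(t,x_t).
\end{equation}
Likewise, the opposite inequality holds at some minimum point.
In particular $\|u(t,\cdot)-v_{\lambda(t)}\|\le\|\cR(t,\cdot)\|$.

If $u(t,\cdot)$ converges, then $\|\cR(t,\cdot)\|\to0$ by \eqref{e:dominated} and dominated convergence.
So $v_\lambda$ has the same limit, which solves $H(x,Dv)=0$ by stability.

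Conversely, suppose that $v_\lambda\to v$, and put $S:=\limsup_{t\to\infty}\max(u(t,\cdot)-v)$.
Choose $t_n\to\infty$ along which $S$ is approached, and let $x_n:=x_{t_n}$.
Then $u(t_n,x_n)-v(x_n)\to S$.
For each fixed $\theta\in(0,1)$, the definition of $S$ gives
$$
\liminf_{n\to\infty}\bigl(u(t_n,x_n)-u(\theta t_n,x_n)\bigr)\ge0.
$$
By \eqref{e:dominated} and Fatou's lemma, $\liminf_n\cR(t_n,x_n)\ge0$.
Hence \eqref{e:contact} yields $S\le0$.
The same argument with minimum points gives $\liminf_{t\to\infty}\min(u(t,\cdot)-v)\ge0$, so $u(t,\cdot)\to v$.

Davini, Fathi, Iturriaga and Zavidovique \cite{dfiz} proved that the solutions of \eqref{e:discount} with $u_0=0$ converge uniformly when $H$ is continuous, coercive and convex in $p$.
For smooth $u_0$ we apply this to $v_\lambda-u_0$ and the Hamiltonian $H(x,Du_0(x)+p)$, which has the same constant $c$.
Continuous data follow by approximation, because $u_0\mapsto v_\lambda$ is nonexpansive in the supremum norm.
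This proves (i).
Ziliotto \cite{z} constructed a continuous coercive $H$ on $\T^1\times\R$ for which the solutions of \eqref{e:discount} with $u_0=0$ do not converge.
This proves (ii).
\end{proof}

\section{Some optimality results}\label{s:opt}
All examples are in dimension one.
The first one completes the proof of Theorem \ref{t:transport}.

\begin{proposition}[The modulus]
Let $\sigma\not\equiv0$ be a concave modulus and let $t_0\in(0,T)$.
There are $b$ and $u_0$ as in Theorem \ref{t:transport}, both smooth in $x$, and $c>0$ such that
$$
|u(t_0+h,0)-u(t_0,0)|\ge c\,\sigma^\sharp(h)\quad\text{for all small }h>0.
$$
If $\sigma(a)=\min\{a,1\}^\beta$ with $\beta\in(0,1]$, then also
$$
u(t_0+3h,0)-2u(t_0+2h,0)+u(t_0+h,0)\ge c\,h^{\alpha+\beta}.
$$
\end{proposition}

\begin{proof}
Let $f(t):=\sigma((\min\{t,t_0-t\})_+)$ for $t\in\R$, and let
$$
\varphi(t):=\frac1{\Gamma(\alpha)}\int_0^Tf(t-a)a^{\alpha-1}\,da\qquad(0\le t\le T)
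$$
be its fractional integral.
Since $\sigma$ is subadditive, $f$ has modulus $\sigma$ and $\varphi$ has modulus $C\sigma$.
Let $\chi$ be smooth and periodic, with $\chi(0)=1$ and support within distance $1/8$ of $\mathbb Z$.
For small $\kappa>0$ put
$$
u(t,x):=\sin2\pi x+\kappa\varphi(t)\chi(x),\qquad b(t,x):=-\frac{\kappa f(t)\chi(x)}{u_x(t,x)},
$$
with $b=0$ outside the support of $\chi$.
On that support $u_x\ge1$, so $b$ is smooth in $x$ and has modulus $C\kappa\sigma\le\sigma$ in $t$.
If $f$ is replaced by a smooth function vanishing for $t\le0$, then $\partial_t^\alpha\varphi=f$ and these formulas give a classical solution.
By uniform approximation and Proposition \ref{p:gn} (ii), $u$ is a solution of \eqref{e:transport}.

For $h\ge0$ we have $\Gamma(\alpha)\varphi(t_0+h)=\int_0^{t_0}f(t_0-a)(a+h)^{\alpha-1}da$, where $f\ge0$ and $f(t_0-a)=\sigma(a)$ for $a\le t_0/2$.
Since $a^{\alpha-1}-(a+h)^{\alpha-1}\ge c\min\{h,a\}a^{\alpha-2}$,
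$$
\varphi(t_0)-\varphi(t_0+h)\ge c\int_0^{t_0/2}\min\{h,a\}\,\sigma(a)a^{\alpha-2}\,da.
$$
For small $h$ this integral is at least $ch$, while the remaining part of $\sigma^\sharp(h)$ is $O(h)$.
The first assertion follows.
The second follows from $\varphi''(t_0+h)\ge c\int_0^ha^\beta(a+h)^{\alpha-3}da\ge ch^{\alpha+\beta-2}$.
\end{proof}

\begin{proposition}[The constant]
Let $C^*$ be the smallest number which can replace $\alpha/(1-\alpha)$ in \eqref{e:smoothing} for all solutions and all autonomous $H$ satisfying (A1)-(A3).
Then
$$
\max\Bigl\{\alpha,\ \frac1{\pi e}\,\frac\alpha{1-\alpha}\Bigr\}\le C^*\le\frac\alpha{1-\alpha}.
$$
\end{proposition}

\begin{proof}
The solution $u=t^\alpha$ for $H\equiv-\Gamma(1+\alpha)$ gives $C^*\ge\alpha$.
For $H=p$ the solution is $\int_0^\infty W(z)u_0(x-t^\alpha z)\,dz$, where the Wright function $W$ is a probability density with
$$
\int_0^\infty z^qW(z)\,dz=\frac{\Gamma(1+q)}{\Gamma(1+\alpha q)}\qquad(\operatorname{Re}q>-1);
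$$
see \cite{mmp} and \cite[Section 6]{gn}.
Rescaling $x$ and $t$, we deduce that
$$
\Bigl|\int_0^\infty W(z)\bigl(g(-t^\alpha z)-g(-s^\alpha z)\bigr)\,dz\Bigr|\le2C^*\log\frac ts
$$
for every continuous $g$ with $|g|\le1$ which is periodic with any period.
By dominated convergence this extends to $g(x)=\cos(\xi\log|x|+\vartheta)$ with $\xi>0$.
For this $g$,
$$
\int_0^\infty W(z)g(-t^\alpha z)\,dz=\operatorname{Re}\bigl(e^{i\vartheta}t^{i\alpha\xi}m(\xi)\bigr),\qquad m(\xi):=\frac{\Gamma(1+i\xi)}{\Gamma(1+i\alpha\xi)}.
$$
Letting $s\to t$ and choosing $\vartheta$ suitably, we get $\alpha\xi|m(\xi)|\le2C^*$.
Since $1-e^{-\alpha y}\ge\alpha(1-e^{-y})$ for $y\ge0$,
$$
|m(\xi)|^2=\frac{\sinh\pi\alpha\xi}{\alpha\sinh\pi\xi}\ge e^{-\pi(1-\alpha)\xi}.
$$
The choice $\xi=2/(\pi(1-\alpha))$ gives the result.
\end{proof}

\begin{proposition}[A corner in time]
There is $u_0\in C^\infty(\T^1)$ for which the solution of $\partial_t^\alpha u+u_x^2=0$ has the following property.
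For some $x_0$ and some $t_0>0$, the one-sided derivatives of $u(\cdot,x_0)$ at $t_0$ exist and are different.
\end{proposition}

\begin{proof}
Choose $u_0\ge0$ with $u_0(0)=0$ whose only critical points in $[0,1)$ are $0$ and its maximum point $x_1$, and such that
\begin{equation}\label{e:asym}
\int_0^{x_1}\sqrt{u_0}\,dx\ne\int_{x_1}^1\sqrt{u_0}\,dx.
\end{equation}

\textbf{Step 1: The equation at a fixed time.}
By comparison $0\le u\le u_0$, so $u(t,0)=u(t,1)=0$.
For $\kappa\ge1$ the function $u(\kappa t,x)$ is a subsolution, since $H\ge0$.
Hence $u$ is nonincreasing in $t$, and $\cR\le0$.
By Proposition \ref{p:pointwise}, $g:=-K_0[u]$ is continuous for $t>0$, and $u(t,\cdot)$ is a Lipschitz viscosity solution of $u_x^2=g$.
By \eqref{e:R} and \eqref{e:dominated},
$$
\lambda(t)(u_0-u)\le g\le Ct^{-\alpha}.
$$
It follows that $u(t,\cdot)\to0$ uniformly as $t\to\infty$.
Then $\cR(t,\cdot)\to0$ and $g/\lambda(t)\to u_0$ uniformly.

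Suppose that $u(t,x)=u_0(x)$ for some $t>0$.
Then $u(\cdot,x)$ is constant on $[0,t]$, so $g(t,x)=0$.
As $u_0$ touches $u(t,\cdot)$ from above at $x$, we get $u_0'(x)=0$.
Let $t_*\in[0,\infty)$ be the last time at which $u(t,x_1)=u_0(x_1)$.
We conclude that $g>0$ on $(t_*,\infty)\times(0,1)$.

\textbf{Step 2: The maximum point moves.}
For $t>t_*$, the supersolution property excludes local minima of $u(t,\cdot)$ in $(0,1)$.
So $u(t,\cdot)$ increases up to a unique maximum point $\gamma(t)\in(0,1)$ and decreases afterwards.
Since $u_x^2=g$ almost everywhere, with $m(t):=\max u(t,\cdot)$ we have
\begin{equation}\label{e:roof}
u(t,x)=m(t)-\Bigl|\int_{\gamma(t)}^x\sqrt{g(t,y)}\,dy\Bigr|\qquad(0\le x\le1).
\end{equation}
The uniqueness of the maximum point shows that $\gamma$ is continuous and that $\gamma(t)\to x_1$ as $t\searrow t_*$.
Taking $x=0$ and $x=1$ in \eqref{e:roof} gives $\int_0^{\gamma(t)}\sqrt g=\int_{\gamma(t)}^1\sqrt g$.
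If $\gamma$ were constant, it would equal $x_1$.
Dividing by $\sqrt{\lambda(t)}$ and letting $t\to\infty$ would then contradict \eqref{e:asym}.

\textbf{Step 3: Conclusion.}
By \eqref{e:smoothing}, $m$ is locally Lipschitz.
For $s,t$ near a given time in $(t_*,\infty)$, \eqref{e:roof} gives
$$
c|\gamma(t)-\gamma(s)|\le m(t)-u(t,\gamma(s))=m(t)-m(s)+u(s,\gamma(s))-u(t,\gamma(s))\le C|t-s|.
$$
Thus $\gamma$ is locally Lipschitz and not constant.
So there is $t_0>t_*$ at which $m$ and $\gamma$ are differentiable and $\gamma'(t_0)\ne0$.
For $x_0:=\gamma(t_0)$, formula \eqref{e:roof} becomes
$$
u(t,x_0)=m(t_0)+m'(t_0)(t-t_0)-\sqrt{g(t_0,x_0)}\,|\gamma'(t_0)|\,|t-t_0|+o(|t-t_0|).
$$
Since $g(t_0,x_0)>0$, this is a corner.
\end{proof}

\end{document}
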